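\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iw}{\int_{\omega,t,x}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\mean}{av}
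\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Endpoint regularity in space for stochastic porous medium equations with multiplicative or additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that solutions to the stochastic porous medium equation have, almost surely, the endpoint spatial regularity $B^{2/m}_{m,\infty}$ in the Chemin--Lerner sense, for every $m>1$, every dimension and every integrable initial datum. The order $2/m$ and the index $\infty$ are both sharp. The result covers the degenerate noise coefficients treated by Bruno, Gess and Weber, who obtained all orders below $2/m$. It also covers Lipschitz coefficients that do not vanish at zero, and in particular additive noise. The proof replaces velocity averaging by an entropy balance between consecutive spatial scales. For non-vanishing noise it also needs a new bound on the time that the solution spends near zero.
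\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the endpoint spatial regularity of solutions to
\begin{equation}\label{spme}
\begin{cases}
du=\Delta u^{[m]}\,dt+\sum_{k\ge1}g_k(x,u)\,d\beta_k&\text{in }(0,T)\times\Td,\\
u(0)=u_0&\text{in }\Td .
\end{cases}
\end{equation}
Here $m>1$, $u^{[m]}=|u|^{m-1}u$, $\Td=\R^d/\mathbb Z^d$, the $\beta_k$ are independent Brownian motions, and $u_0\in L^1(\Td)$ is deterministic. We regard $g=(g_k)$ as an $\ell^2$-valued function.

Without noise, regularity of every order below $\frac2{m+1}$ goes back to Ebmeyer \cite{Eb} and Tadmor and Tao \cite{TT}. Gess \cite{G} and Gess, Sauer and Tadmor \cite{GST} reached every order below $\frac2m$ by velocity averaging; see \cite{GS} for nonlocal equations. The closest work to ours is that of Bruno, Gess and Weber \cite{BGW}, who proved
\begin{equation}\label{old}
u\in L^m\big(\Omega;L^m(0,T;W^{\sigma,m}(\Td))\big)\qquad\text{for all }\sigma<\tfrac2m .
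\end{equation}
They assume that $g$ and $\nabla_xg$ are $O(|v|^{1/2})$ near $v=0$ and $O(|v|^\alpha)$ at infinity, for some $\alpha\in[\frac12,1]$, that $\partial_vg$ obeys the corresponding bounds, and that $u_0\in L^{2\alpha}$. Thus the endpoint is missed, additive noise is excluded, and linear noise requires $L^2$ data. Estimates of lower order, for more general equations or rougher noise, are given in \cite{GH,DGG,DGG2,EKM,TW}. For noise that does not vanish at zero, we know of no earlier estimate of order close to $\frac 2m$.

We remove all three restrictions. Put $\varsigma(s)=s^{1/2}+s$.

\begin{assumption}\label{ass}
The map $g:\Td\times\R\to\ell^2$ is Borel, and one of the following holds with a constant $D>0$.
\begin{enumerate}
\item[(A)] $|g(x,v)|\le D\varsigma(|v|)$. If $m<2$, then in addition, for $\theta=\frac2m-1$ and some $\theta'\in(\theta,1]$,
\begin{align*}
|g(x,v)-g(y,v)|&\le D\varsigma(|v|)\,|x-y|^{\theta},\\
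|g(x,v)-g(x,v')|&\le D\varsigma(|v|)\,\big(|v-v'|/|v|\big)^{\theta'}\qquad\text{if }|v-v'|\le|v|/2,\ v\ne0 .
\end{align*}
\item[(B)] $|g(x,0)|\le D$ and $|g(x,v)-g(y,v')|\le D\big((1+|v|)|x-y|+|v-v'|\big)$.
\end{enumerate}
\end{assumption}

Our main result is the following.

\begin{thm}\label{main}
Let $m>1$ and $u_0\in L^1(\Td)$, and let $g$ satisfy Assumption \ref{ass}. Every kinetic solution of \eqref{spme} in the sense of Definition \ref{def} satisfies
\[
u\in L^m\big(\Omega;\tilde L^m_tB^{2/m}_{m,\infty}\big).
\]
More precisely,
\begin{multline}\label{mainest}
\E\bigg[\int_0^T\!\!\int_{\Td}|u|^m+\sup_{z\ne0}\frac1{|z|^{2}}\int_0^T\!\!\int_{\Td}|u(t,x+z)-2u(t,x)+u(t,x-z)|^m\,dx\,dt\bigg]\\
\lesssim\big(1+\|u_0\|_{L^1}\big)^m ,
\end{multline}
with a constant depending only on $m,d,T,D$ and $\theta'$.
\end{thm}

\begin{rem}
The assumption of \cite{BGW} implies (A) with $\theta'=1$, for each $\alpha\in[\frac12,1]$. So Theorem \ref{main} contains \eqref{old} and the accompanying estimate, now for $L^1$ data. For $m\ge2$, case (A) asks for no regularity of $g$. To our knowledge the endpoint is new for \eqref{spme} even when $g=0$.
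\end{rem}

\begin{rem}
The space is sharp (Appendix \ref{appB}). There are solutions with continuous initial data that belong neither to $L^m_tW^{2/m,m}$ nor to $\tilde L^m_tB^{2/m}_{m,q}$ for any $q<\infty$. Moreover, \eqref{mainest} becomes false if the supremum is moved inside the time integral.
\end{rem}

In \cite{BGW} the noise is required to vanish at zero in order to control the singular moments of the kinetic measure. Under (B) we obtain this control from the next theorem, which is a maximal bound for the local time of $u$ at zero.

\begin{thm}\label{occ}
Under (B), every kinetic solution satisfies
\[
\E\int_{\Td}|g(x,0)|^2\,\sup_{\lambda>0}\frac1\lambda\int_0^T\one_{|u(t,x)|\le\lambda}\,dt\,dx\lesssim\big(1+\|u_0\|_{L^1}\big)^m .
\]
\end{thm}

We do not treat coefficients that have a square-root singularity at $v=0$ without vanishing there, and we do not address regularity in time.

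We now describe the proofs. With $L^1$ data, each dyadic range of values of $u$ may dissipate the same amount. Arguments that treat these ranges separately lose at least a logarithm when they are summed. We sum over frequencies instead. The entropy $\int V\log V$ of a mollification $V$ of $|u|$ is not bounded by the mass, but the \emph{difference} of the entropies at scales $h$ and $2h$ is. The dissipation of this difference is one Littlewood--Paley block of $\nabla u^{[m/2]}$, up to a difference of two fluxes. The fluxes are superquadratic in the oscillation of $u$, and hence involve essentially only nearby frequencies. They can therefore be absorbed after summation against a slowly varying weight. This proves the theorem for $m\ge2$. For $m<2$, a second functional exploits the linear damping of a narrow frequency packet.

The mollified balance and the locality of the flux are modelled on the work on Onsager's conjecture in \cite{CET,CCFS}, and the weights are frequency envelopes in the sense of \cite{Tao}. The inequality behind locality (Appendix \ref{appA}) is a relative of Mironescu's theorem on subunitary powers \cite{Mi}. For scalar conservation laws, an endpoint Besov estimate was obtained by a different method in \cite{GP}.

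For Theorem \ref{occ}, Tanaka's formula alone is not enough: it only says that the local time and the dissipation at zero differ by a bounded amount. We show that they are carried by essentially disjoint sets. For this we double the variables as in \cite{CP,DGG}, but keep the dissipation term, which measures how much $\nabla u$ varies along level sets. It follows that $u$ is almost flat at most points where it is small. At such points $u$ behaves like a Brownian motion, so the occupation densities at the levels $\lambda$ and $2\lambda$ differ by a summable error.

\subsection{Structure of the paper}
Section \ref{prelim} fixes the notation and the notion of solution. Section \ref{lemmata} proves two regularity lemmata, assuming a list of a priori bounds. Section \ref{application} establishes these bounds and proves Theorems \ref{occ} and \ref{main}.

\section{Preliminaries}\label{prelim}

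\subsection{Notation and spaces}
The filtration satisfies the usual conditions. Functions on $\Td$ are viewed as periodic functions on $\R^d$. We write $\int_{t,x}$ for the integral over $(0,T)\times\Td$ and $\iw=\E\int_{t,x}$, and $\meas$ is the corresponding measure on $\Omega\times(0,T)\times\Td$. Implicit constants depend only on $m,d,T,D,\theta'$ and on exponents that we fix, and $A\approx B$ means $A\lesssim B\lesssim A$. We put
\[
a(v)=m|v|^{m-1},\qquad w=u^{[m/2]},\qquad G=|g(x,u)|,\qquad G_0=|g(x,0)|,\qquad \delta_zf=f(\cdot+z)-f .
\]
Thus $G^2\lesssim G_0^2+|u|+u^2$, and $G_0=0$ under (A). The mean of $f$ over $B_\ell(x)$ is $\mean_\ell f(x)$. For a kernel $K$ on $\R^n$ we write $K_h=h^{-n}K(\cdot/h)$. We often use
\begin{equation}\label{power}
|r^{[s]}-b^{[s]}|\approx|r-b|\,(|r|+|b|)^{s-1}\qquad(s>0).
\end{equation}

Let $\sT_\lambda v=\max(-\lambda,\min(v,\lambda))$. Let $\sS_R$ be a smooth odd truncation with $\sS_Rv=v$ for $|v|\le R$, $\sS_R'=0$ for $|v|\ge2R$, $0\le\sS_R'\le1$ and $|\sS_R''|\lesssim1/R$. We fix a smooth, even, convex function $\eta$ with $\eta(0)=1$, $\eta''>0$ on $[-1,1]$, and $\eta(v)=|v|$ for $|v|\ge2$. For this function only, the subscript means $\eta_\lambda=\lambda\eta(\cdot/\lambda)$.

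With the inhomogeneous Littlewood--Paley projections $P_j$ in $x$, the Chemin--Lerner norm \cite{BCD} is
\[
\|f\|_{\tilde L^m_tB^s_{m,q}}=\big\|\big(2^{js}\|P_jf\|_{L^m_{t,x}}\big)_{j\ge0}\big\|_{\ell^q}.
\]
For $0<s<2$ and $q=\infty$ it is equivalent to $\|f\|_{L^m_{t,x}}+\sup_z|z|^{-s}\|\delta_z^2f\|_{L^m_{t,x}}$, and it dominates the norm of $L^m_tW^{\sigma,m}$ for $\sigma<s$.

\subsection{Kinetic solutions}

\begin{defn}\label{def}
A predictable $u\in L^1(\Omega\times(0,T);L^1(\Td))$ is a kinetic solution of \eqref{spme} if the following hold.
\begin{enumerate}
\item[(i)] $(\sT_Ru)^{[\frac{m+1}2]}\in L^2(\Omega\times(0,T);H^1(\Td))$ for every $R>0$. We define $\bp$, formally $\sqrt{a(u)}\nabla u$, by $\bp=\frac{2\sqrt m}{m+1}\nabla(\sT_Ru)^{[\frac{m+1}2]}$ on $\{|u|<R\}$.
\item[(ii)] There is a predictable random Radon measure $n\ge|\bp|^2\delta_{u=v}$ on $[0,T]\times\Td\times\R$ such that $\chi=\one_{v<u}-\one_{v<0}$ solves
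\[
\partial_t\chi-a(v)\Delta\chi=\delta_{u=v}\,g\cdot\dot\beta+\partial_v\big(n-\tfrac12G^2\delta_{u=v}\big),\qquad\chi(0)=\one_{v<u_0}-\one_{v<0},
\]
when tested against $C_c^\infty([0,T)\times\Td\times\R)$.
\item[(iii)] $R^{-1}\,\E\,n(\{R\le|v|\le2R\})\to0$ as $R\to\infty$.
\end{enumerate}
\end{defn}

This is the definition of \cite{BGW}, with (i) localized to suit $L^1$ data and with the usual decay condition (iii) made explicit. Some such condition is needed for any bound in terms of $u_0$: for $g=0$ and any $c>0$, the pair $u=ct$, $n=c\one_{v>ct}$ satisfies (i) and (ii) with $u_0=0$. For existence and uniqueness theory we refer to \cite{GH,DGG,FG}.

For smooth $\phi$ and $\Phi$ with $\Phi'$ compactly supported, (ii) gives
\begin{equation}\label{ren}
d\int\phi\,\Phi(u)=\int\Delta\phi\,B_\Phi(u)\,dt+\int\phi\,\Phi'(u)\,g\cdot d\beta+\int\phi\,d\nu_\Phi ,
\end{equation}
where
\[
B_\Phi(r)=\int_0^ra\,\Phi',\qquad \nu_\Phi=\tfrac12\Phi''(u)G^2\,dx\,dt-\int_v\Phi''(v)\,n .
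\]
On the left we mean the c\`adl\`ag process that starts from $\int\phi\,\Phi(u_0)$ at $t=0-$ and equals $\int\phi\,\Phi(u(t))$ for a.e.\ $(\omega,t)$. By (iii) and $u\in L^1$,
\begin{equation}\label{AR}
A_R(t):=R^{-1}\big(n+G^2\delta_{u=v}\big)\big([0,t]\times\Td\times\{R\le|v|\le2R\}\big)\quad\text{satisfies}\quad\E A_R(T)\to0 .
\end{equation}
Suppose that $u\in L^m_{\omega,t,x}$ and $\esssup_t\|u\|_{L^1}<\infty$ a.s. Using $\Phi\circ\sS_R$ and \eqref{AR}, we can then extend \eqref{ren} to all $\Phi$ with $\Phi''$ compactly supported. We write $\nu_\lambda=\nu_{\eta_\lambda}$, and $|\nu_\lambda|$ for its total variation.

We apply It\^o's formula, at each fixed $x$, to smooth functions of mollifications of such quantities. If $n$ has atoms in time, the gradient that multiplies $d\nu_\Phi$ has to be averaged along the jump. This makes no difference below, because we only use bounds on that gradient which hold on a convex set containing all values of the process.

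\section{Regularity lemmata}\label{lemmata}

Let
\[
\cL=\int_{\Td}G_0^2\,\sup_{\lambda>0}\frac1\lambda\int_0^T\one_{|u|\le\lambda}\,dt\,dx .
\]
In this section we assume that, for some $\cM\ge1$ and all $0<|z|\le\frac12$,
\begin{equation}\label{H}
\begin{gathered}
\E\esssup_t\|u\|_{L^1}+\iw|u|^m+\E\cL+\sup_{\eps\le1}\E|\nu_\eps|\le\cM,\\
\iw|\delta_zu|\le|z|^{\frac2{m+1}}\cM,\qquad\iw|\delta_zw|^2\le|z|^2\log(1/|z|)\,\cM .
\end{gathered}
\end{equation}
The letter $\Xi$ denotes a random variable $\Xi\ge1$ that does not depend on the frequency index $j$ and satisfies $\E\Xi\lesssim\cM$. It may increase from line to line.

Fix $p\in(2,3]$ with $p\le2m$. If $m>2$ we also require $p\le m$. If $m<2$ we also require $\theta p\le2\theta'$, where $\theta'=1$ in case (B). With $c_p=\frac12-\frac1p$, define for $j\ge0$
\[
d_j=\int_0^T\sum_{2^{j-1}<|\xi|\le2^j}|2\pi\xi|^2|\hat w(t,\xi)|^2\,dt,\qquad F_j=\sum_{i\ge0}2^{-c_p|i-j|}d_i .
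\]
By \eqref{H}, $\E d_j\lesssim(1+j)\cM$, and so $d_j\le(1+j)^3\Xi$.

Let $K(z)=c(1+|z|^2)^{-(d+3)/2}$ with $\int K=1$. For $h=2^{-j}$ we write $\av f=K_h*f$ and define
\begin{gather*}
V=\av{|u|},\qquad\gamma=G_0+h^{1/m},\qquad\kappa=(h\gamma)^{\frac2{m+1}},\qquad W=\kappa\,\eta(V/\kappa),\\
q=\int K_h(z)\,|\delta_zu^{[m/p]}|^p\,dz,\qquad \cR=h^{-2}q+\frac{\gamma^2}\kappa\Big(\frac\kappa W\Big)^{3/2}+(1+V)^m .
\end{gather*}
Then $W\approx V+\kappa$, and $W=V$ where $V\ge2\kappa$. Also
\[
h^{2/m}\le\kappa\lesssim h^{\frac2{m+1}},\qquad h^{-2}\kappa^m=\gamma^2/\kappa,\qquad|\nabla\kappa|\lesssim\kappa/h .
\]

For any measurable $\lambda(x)\ge h^{2/m}$ we have
\begin{equation}\label{occV}
\int_{t,x}\gamma^2\lambda^{-1}\one_{V\le\lambda}\lesssim\cL+1 .
\end{equation}
Indeed, $\one_{V(x)\le\lambda(x)}\le2\int K_h(z)\one_{|u(x+z)|\le2\lambda(x)}\,dz$ and $\gamma(x)^2\lesssim G_0(x+z)^2+|z|^2+h^{2/m}$. We apply \eqref{occV} with $\lambda=2^i\kappa$, $i\ge0$, to the second term of $\cR$, and Lemma \ref{root} to the first. This gives
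\begin{equation}\label{Rint}
\int_{t,x}\cR\lesssim F_j+\Xi .
\end{equation}

We next linearize at a fixed point $(\omega,t,x)$ with $V>0$. Let $b=\pm V(x)$ have the sign of $u(x)$. Put $X=u/b-1$, which is a function of the variable being averaged, and $X_*=u(x)/b-1$. Define $\rho\ge0$ by
\[
\rho^p=\av{\Psi(X)}+\Psi(X_*),\qquad\Psi(s)=|s|^p(1+|s|)^{m-p}.
\]

\begin{lem}\label{local}
We have
\begin{equation}\label{loc1}
V^m\rho^p\lesssim q,\qquad\av{|X|}\lesssim\min(1,\rho),\qquad\av{|u|^m}\lesssim V^m+q .
\end{equation}
In particular,
\begin{equation}\label{triv}
h^{-2}\av{|u|^m}\lesssim\cR\qquad\text{if }V\le2\kappa\text{ or }\rho\ge1 .
\end{equation}
Suppose that $\rho\le1$, that $0<s\le m$, and that $\mathsf L$ is a linear functional with $\mathsf L1=0$ and $|\mathsf Lf|\lesssim\av{|f|}$. Then
\begin{equation}\label{taylor}
\mathsf L|1+X|^s=s\,\mathsf LX+O(\rho^2),\qquad\mathsf L(1+X)^{[s]}=s\,\mathsf LX+O(\rho^2).
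\end{equation}
\end{lem}

\begin{proof}
Assume $b_0=u(x)\ge0$; the other case is symmetric. By \eqref{power},
\[
|r^{[m/p]}-b_0^{m/p}|^p\approx\Gamma(|r-b_0|),\qquad\Gamma(s)=s^p(s+b_0)^{m-p}.
\]
The function $\Gamma(s)/s$ is increasing and doubling, so $\Gamma$ is comparable to an increasing convex function. Since $|V-b_0|\le\av{|u-b_0|}$, Jensen's inequality gives $|V^{m/p}-b_0^{m/p}|^p\lesssim q$. By the triangle inequality, $\av{|u^{[m/p]}-V^{m/p}|^p}\lesssim q$. These two bounds say that $V^m\rho^p\lesssim q$.

The other claims follow from Taylor's formula and the bounds
\[
\av{|X|}\le2,\qquad\av{X^2\one_{|X|\le1/2}}\lesssim\rho^2,\qquad\av{|X|^m\one_{|X|>1/2}}\lesssim\rho^p .\qedhere
\]
\end{proof}

Stochastic integrals will be handled as follows. Let $\mathfrak m_j=\int_0^T\sigma_j\cdot d\beta$, where
\begin{equation}\label{mart}
|\sigma_j|\lesssim1+\|u\|_{L^1},\qquad\E\int_0^T|\sigma_j|\,dt\lesssim2^{-cj}\cM
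\end{equation}
for some $c>0$. The Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities give $\E|\mathfrak m_j|\lesssim2^{-cj/2}\cM$. Hence $\sup_j|\mathfrak m_j|\le\Xi$.

The first lemma is the endpoint estimate for $w=u^{[m/2]}$.

\begin{lem}\label{entropy}
Under \eqref{H}, $\E\sup_{j\ge0}d_j\lesssim\cM$.
\end{lem}

\begin{proof}
\textbf{Step 1: the balance.} For a nonnegative measure $U$ on $\Td$, let
\[
\mathcal H_j[U]=\int_{\Td}\int_0^{K_h*U(x)}\log\big(\kappa\,\eta(r/\kappa)\big)\,dr\,dx .
\]
Let $W_j$ denote the function $W$ built from $U$ at scale $2^{-j}$. The derivative of $\mathcal H_j-\mathcal H_{j-1}$ at $U$ is
\[
\varphi_j=K_h*\log W_j-K_{2h}*\log W_{j-1}.
\]
Since $K$ has polynomial tails, $W_j\approx W_{j-1}$ and $W_j(x+z)\lesssim(1+|z|/h)^CW_j(x)$. Therefore $|\varphi_j|\lesssim1$, uniformly in $j$ and $U$. In particular $|\mathcal H_j[U]-\mathcal H_{j-1}[U]|\lesssim U(\Td)$.

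We apply It\^o's formula to $(\mathcal H_j-\mathcal H_{j-1})[\eta_\eps(u)]$. The boundary terms and the measure term are bounded by $C(1+\esssup_t\|u\|_{L^1}+\|u_0\|_{L^1}+|\nu_\eps|)$. Here $\|u_0\|_{L^1}$ may be dropped at the cost of the constant, because \eqref{ren} with $\phi=1$ bounds it by $\esssup_t\|u\|_{L^1}+1+|\nu_\eps|$.

As $\eps\to0$, we have $\eta_\eps(u)\to|u|$ and $B_{\eta_\eps}(u)\to|u|^m$ uniformly, and $\eta_\eps'(u)\to\sgn u$ boundedly. Choose a sequence $\eps\to0$ along which the stochastic integrals converge a.s.\ for every $j$. By Fatou's lemma, $\liminf|\nu_\eps|\le\Xi$ along this sequence. We obtain, for $j\ge1$,
\begin{equation}\label{balance}
\big|(\mathcal D_j-\mathcal I_j)-(\mathcal D_{j-1}-\mathcal I_{j-1})\big|\le\Xi+|\mathfrak m_j| ,
\end{equation}
where $\mathfrak m_j$ has the integrand $\sigma_j=\int\varphi_j\sgn(u)\,g\,dx$, and
\[
\mathcal D_j=\int_{t,x}\nabla\log W\cdot\nabla\av{|u|^m},\qquad\mathcal I_j=\frac12\int_{t,x}\frac{\eta'(V/\kappa)}W\,|\av{\sgn(u)g}|^2 .
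\]

\textbf{Step 2: the dissipation.} We claim that
\begin{equation}\label{flux}
\Big|\nabla\log W\cdot\nabla\av{|u|^m}-\frac4m|\nabla\av w|^2\Big|\lesssim\cR .
\end{equation}
Since $|\nabla K|\lesssim K$, we have $|\nabla W|\lesssim W/h$, and both terms are $O(h^{-2}\av{|u|^m})$. By \eqref{triv} we may therefore assume $V>2\kappa$ and $\rho\le1$. Apply \eqref{taylor} to $\mathsf Lf=h\nabla\av f(x)$ with $s=1$, $m$ and $m/2$. Both terms in \eqref{flux} are then equal to
\[
h^{-2}V^m\big(m|\mathsf LX|^2+O(\rho^3)\big).
\]
As $\rho^3\le\rho^p$, the claim follows from \eqref{loc1}.

Moreover, $|\hat K(\xi)^2-\one_{|\xi|\le1}|\lesssim\min(|\xi|,|\xi|^{-1})$. Plancherel's theorem and \eqref{Rint} now give
\begin{equation}\label{Dj}
\Big|\mathcal D_j-\frac4m\sum_{i\le j}d_i\Big|\lesssim F_j+\Xi .
\end{equation}

\textbf{Step 3: the It\^o correction.} Let $\mathcal J_j=\frac12\int_{t,x}G_0^2/(|u|+\kappa)$. We show that
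\begin{equation}\label{Ij}
|\mathcal I_j-\mathcal J_j|\lesssim F_j+\Xi,\qquad|\mathcal J_j-\mathcal J_{j-1}|\le\Xi .
\end{equation}
The second bound holds because $\int_{t,x}G_0^2\kappa(|u|+\kappa)^{-2}\lesssim\cL$. For the first, it suffices to show that the integrands differ by $O(\cR)$.

Under (A), $\mathcal J_j=0$ and $\av G^2\lesssim V+V^2$, so this is clear. Assume (B). Then
\[
\av{\sgn(u)g}=g(x,0)\av{\sgn u}+O(h+V).
\]
Where $V\le2\kappa$, both integrands are $O(1+\gamma^2/\kappa)=O(\cR)$. Now let $V>2\kappa$. Since $1-\av{\sgn u}^2\lesssim\av{\one_{|X|\ge1}}\lesssim\rho^p$, we have
\[
\frac1V\Big||\av{\sgn(u)g}|^2-G_0^2\Big|\lesssim\frac{\gamma^2\rho^p}\kappa+\frac{\gamma h}V+1+V .
\]
Distinguishing the cases $|X_*|\ge\frac12$ and $|X_*|<\frac12$, we also have
\[
G_0^2\,\Big|\frac1V-\frac1{|u|+\kappa}\Big|\lesssim\frac{\gamma^2\rho^p}\kappa+\frac{\gamma^2}V\Big(\rho+\frac\kappa V\Big).
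\]
All these terms are $O(\cR)$, because
\[
\frac{\gamma^2\rho^p}\kappa=h^{-2}\kappa^m\rho^p\lesssim h^{-2}q,\qquad\frac{\gamma h}V\le1+\frac{\gamma^2}\kappa\Big(\frac\kappa V\Big)^2,\qquad\rho\le\frac V\kappa\rho^p+\Big(\frac\kappa V\Big)^{1/2}.
\]

\textbf{Step 4: the martingale.} We verify \eqref{mart}. The first bound follows from $|\varphi_j|\lesssim1$. For the second, let $\lambda=h^{1/(2m+2)}$. By \eqref{H},
\[
\iw G\one_{|u|\le\lambda}\lesssim(\lambda\cM)^{1/2},\qquad\iw G\one_{|u|\ge1/\lambda}\lesssim\lambda^{m-1}\cM .
\]
If $\lambda\le|u(x)|\le1/\lambda$, then $G\lesssim1/\lambda$. Since $W\ge h^{2/m}$, we also have
\[
\big|\log W(x+z)-\log|u(x)|\big|\lesssim\lambda^{-1}\log(2/h)\,\big|W(x+z)-|u(x)|\big| .
\]
By \eqref{H} and $|W-V|\lesssim\kappa$, the last factor has integral $O(h^{2/(m+1)}\cM)$ with respect to $K_h(z)\,dz$ and $(\omega,t,x)$. The same holds at scale $2h$. Hence
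\[
\iw|\varphi_j|\,G\lesssim\big(\lambda^{1/2}+\lambda^{m-1}+h^{\frac1{m+1}}\log(2/h)\big)\cM ,
\]
which is \eqref{mart}.

\textbf{Step 5: absorption.} By \eqref{balance}, \eqref{Dj} and \eqref{Ij}, there are random variables $E_j$ such that
\[
d_j\le E_{j-1}-E_j+\Xi\quad(j\ge1),\qquad|E_j|\lesssim F_j+\Xi\quad(j\ge0).
\]
Fix $j_0\ge0$ and let $b_j=2^{-\delta|j-j_0|}$, where $0<\delta\le c_p/2$. Then $|b_{j+1}-b_j|\lesssim\delta b_j$ and $\sum_jb_jF_j\lesssim\sum_jb_jd_j$, with constants independent of $\delta$ and $j_0$. Since $d_j\le(1+j)^3\Xi$, these sums converge and $d_0+F_0\lesssim\Xi$. Summation by parts gives
\[
\sum_{j\ge0}b_jd_j\le C\delta\sum_{j\ge0}b_jd_j+C\delta^{-1}\Xi .
\]
Choosing $\delta$ with $C\delta\le\frac12$, we conclude that $d_{j_0}\lesssim\Xi$ for all $j_0$.
\end{proof}

The second lemma provides the regularity beyond one derivative.

\begin{lem}\label{packet}
Let $m<2$. Under \eqref{H}, $\E\sup_{j\ge1}2^{2j}\|P_ju\|^m_{L^m_{t,x}}\lesssim\cM$.
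\end{lem}

\begin{proof}
\textbf{Step 1: the functional.} Fix a small $\eps_0>0$. We split $P_j$ into a fixed finite number of multipliers $P$ with symbols $\psi(h\xi)$, where $\psi\in C_c^\infty(B_{\eps_0}(\xi_0))$ and $\frac12\le|\xi_0|\le2$. It suffices to estimate $Z=Pu$.

Let $\hat\Gamma(\xi)=(1-|\xi|^2/|\xi_0|^2)\,\tilde\psi((\xi-\xi_0)/\eps_0)$, where $\tilde\psi\in C_c^\infty$ equals one on $B_1$. Then
\begin{equation}\label{damp}
h^2\Delta Z=-4\pi^2|\xi_0|^2\,(Z-\Gamma_h*Z),\qquad\|\Gamma\|_{L^1}\le C\eps_0\le\tfrac12 .
\end{equation}
The kernels involved are Schwartz functions, so $|Z|+|\Gamma_h*Z|\lesssim V$. Define
\[
Y=\big(|Z|^2+h^{4/m}(1+V)^2\big)^{1/2},\qquad r=Y/W,\qquad\Pi(Z,V)=W^{1-m}Y^m .
\]
On the convex set $\{|Z|\le CV\}$ we have $r\lesssim1$ and $h^{2/m}/Y\lesssim1/W$. Hence, on this set,
\[
|\partial_Z^i\partial_V^l\Pi|\lesssim r^{m-i}\,W^{1-i-l}\qquad(i+l\le2).
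\]

We apply It\^o's formula to $\int\Pi(Z,\av{\eta_\eps(u)})\,dx$ and let $\eps\to0$, as in Step 1 of Lemma \ref{entropy}. By \eqref{ren}, $dZ=\Delta Pu^{[m]}\,dt+Pg\cdot d\beta$. Since $0\le\Pi\lesssim1+V$ and $|\partial_V\Pi|\lesssim1$, we obtain
\begin{equation}\label{ito2}
0\le\Xi+\mathfrak m_j+\int_{t,x}(Q_1+CQ_2),
\end{equation}
where $\mathfrak m_j$ is the stochastic integral and
\[
Q_1=\partial_Z\Pi\cdot\Delta Pu^{[m]}+\partial_V\Pi\,\Delta\av{|u|^m},\qquad Q_2=W^{-1}\big(r^{m-2}|Pg|^2+r^m\av G^2\big).
\]

\textbf{Step 2: the drift.} Let $c_*=4\pi^2m^2|\xi_0|^2$. We claim that, for every $\delta>0$,
\begin{equation}\label{Q1}
Q_1\le-c_*h^{-2}\big(|Z|^m-|Z|^{m-1}|\Gamma_h*Z|\big)+\delta h^{-2}|Z|^m+C_\delta\cR .
\end{equation}
By \eqref{triv} we may assume $V>2\kappa$ and $\rho\le1$. Then \eqref{taylor} gives
\[
\Delta Pu^{[m]}=mV^{m-1}\Delta Z+O(h^{-2}V^m\rho^2),\qquad\Delta\av{|u|^m}=O(h^{-2}V^m\rho).
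\]
Therefore
\[
Q_1=m^2Y^{m-2}\operatorname{Re}(\bar Z\Delta Z)+O\big(h^{-2}V^m(r^{m-1}\rho^2+r^m\rho)\big).
\]
For the main term we use \eqref{damp}, together with
\[
Y^{m-2}|Z|\le|Z|^{m-1},\qquad Y^{m-2}|Z|^2\ge|Z|^m-h^2(1+V)^m .
\]
For the error we use $r^{m-1}\rho^2+r^m\rho\le\delta r^m+C_\delta\rho^p$, which holds because $p\le2m$, and
\begin{equation}\label{Ym}
h^{-2}V^mr^m\le h^{-2}Y^m\le h^{-2}|Z|^m+(1+V)^m .
\end{equation}
This proves \eqref{Q1}.

\textbf{Step 3: the It\^o correction.} We claim that
\begin{equation}\label{Q2}
Q_2\le\delta h^{-2}|Z|^m+C_\delta\cR .
\end{equation}
Since $\av G\lesssim\gamma+\varsigma(V)$, the second part of $Q_2$ is $O(1+V+r^m\gamma^2/W)$. We have
\[
r^m\gamma^2/W=h^{-2}Y^m(\kappa/W)^{m+1}.
\]
If $(\kappa/W)^{m+1}\le\delta$, we use \eqref{Ym}. Otherwise this term is $O(\gamma^2/\kappa)\le C_\delta\cR$.

For the first part of $Q_2$, note that $P$ annihilates the constant $g(x,b)$. The difference $|g(x+z,u(x+z))-g(x,b)|$ is bounded by a constant times
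\[
\varsigma(V)\big(|z|^\theta+|X|^{\theta'}+|X|\big)\ \text{ under (A)},\qquad(1+V)|z|+V|X|\ \text{ under (B)}.
\]
With $\rho_1=\min(1,\rho)$, it follows in both cases that
\[
|Pg|\lesssim h+\varsigma(V)\big(h^\theta+\rho_1^{\theta'}\big).
\]
Also $W^{-1}r^{m-2}\le h^{-2\theta}W^{1-m}(1+V)^{m-2}$, and $h^{2-2\theta}W^{1-m}\le h^{2(m-1)/m}\le1$. Using $m\theta=2-m$ and $\theta p\le2\theta'$, we find
\[
W^{-1}r^{m-2}|Pg|^2\lesssim1+V+\big(h^{-2}V^m\rho^p\big)^\theta(1+V)^{m-1}.
\]
This is $O(\cR)$ by Young's inequality, since $(m-1)/(1-\theta)=m/2$. So \eqref{Q2} holds.

\textbf{Step 4: conclusion.} The integrand of $\mathfrak m_j$ satisfies
\[
|\sigma_j|\lesssim\int r^{m-1}(\gamma+\varsigma(V))\,dx\lesssim1+\|u\|_{L^1}.
\]
Let $\lambda=h^{(m-1)/(m+1)}$. By \eqref{occV}, the set $\{V\le\lambda\}$ contributes $O((\lambda\cM)^{1/2})$ to $\E\int|\sigma_j|\,dt$. On its complement, $r^{m-1}(\gamma+\varsigma(V))\lesssim\lambda^{-1}V^{2-m}Y^{m-1}$. By \eqref{H}, $\iw Y\lesssim h^{2/(m+1)}\cM$, so H\"older's inequality bounds this contribution by $C\lambda\cM$. Thus \eqref{mart} holds.

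By \eqref{damp}, $\int|Z|^{m-1}|\Gamma_h*Z|\,dx\le\frac12\int|Z|^m\,dx$. We insert \eqref{Q1} and \eqref{Q2} into \eqref{ito2} and take $\delta$ small. By \eqref{Rint},
\[
h^{-2}\int_{t,x}|Z|^m\lesssim F_j+\Xi\lesssim\sup_id_i+\Xi .
\]
Lemma \ref{entropy} finishes the proof.
\end{proof}

\section{Application to stochastic porous medium equations}\label{application}

It remains to prove \eqref{H}. Put
\[
M=1+\|u_0\|_{L^1},\qquad N(\lambda)=\sup_{\Lambda\ge\lambda}\frac1\Lambda\iw G_0^2\one_{|u|\le\Lambda},\qquad\cN_\lambda=M^m+N(\lambda).
\]
Trivially $N(\lambda)\lesssim1/\lambda$, and $N=0$ under (A). We first collect bounds that hold in both cases.

\begin{lem}\label{apriori}
For all $\Lambda,\mu,\ell>0$ and $z\in\R^d$ the following hold.
\begin{enumerate}
\item[(a)] $\E\esssup_t\|u\|_{L^1}^s\lesssim_sM^s$ for every $s\in[1,\infty)$.
\item[(b)] $\Lambda^{-1}\E\,n(\{|v|\le\Lambda\})+\E|\nu_\Lambda|\lesssim M+N(\Lambda)$.
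\item[(c)] $\iw|\delta_z\sT_\Lambda u|^{m+1}\lesssim|z|^2\Lambda\,(M+N(\Lambda))$.
\item[(d)] If $\Lambda\ge4\mu$, then $\meas\{|u|\ge\Lambda,\ \mean_\ell|u|\le\mu\}\lesssim\ell^2(\mu/\Lambda)^{2/d}\Lambda^{-m}(M+N(\Lambda))$.
\item[(e)] $\meas\{|u|\ge\Lambda\}\lesssim(M/\Lambda)^{m+1/d}$. In particular $\iw|u|^m\lesssim M^m$.
\item[(f)] If $|z|^2\le\tau\le T$, then $\E\int_0^\tau\|\delta_zu\|_{L^1}\,dt\lesssim\tau M(|z|^2/\tau)^{\frac1{m+1}}$.
\item[(g)] If $0<\lambda,|z|\le\frac12$, then $\iw|\delta_z(w-\sT_{\lambda^{m/2}}w)|^2\lesssim|z|^2\log\frac1{\lambda|z|}\;\cN_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{ren}, the bounded process $X_R=\int\eta(\sS_Ru)\,dx\ge1$ satisfies
\[
dX_R\le C\,dt+C\,dA_R+\sigma\cdot d\beta,\qquad|\sigma|\lesssim X_R .
\]
Let $\tau_R$ be the first time at which $A_R\ge1$. The Burkholder--Davis--Gundy and Gronwall inequalities give $\E\sup_{t<\tau_R\wedge T}X_R^s\lesssim M^s$. By \eqref{AR}, $\mathbb P(\tau_R\le T)\to0$, and Fatou's lemma yields (a).

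(b) Take $\phi=1$ and $\Phi=\eta_\Lambda\circ\sS_R-\Lambda$ in \eqref{ren}, take expectations, and let $R\to\infty$. Since $0\le\eta_\Lambda(v)-\Lambda\le|v|$, we get
\[
\E\int\eta_\Lambda''\,dn\le\|u_0\|_{L^1}+\frac12\iw\eta_\Lambda''(u)G^2 .
\]
Now use $\eta_\Lambda''(u)G^2\lesssim\Lambda^{-1}G_0^2\one_{|u|\le2\Lambda}+1+|u|$ and (a).

(c) We have $|\delta_z\sT_\Lambda u|^{m+1}\lesssim|\delta_z(\sT_\Lambda u)^{[\frac{m+1}2]}|^2$, so this follows from (b) and $n\ge|\bp|^2\delta_{u=v}$.

(d) Let $\ell'=\ell(4\mu/\Lambda)^{1/d}$. On the set in question, $\mean_{\ell'}|u|\le\Lambda/4$. So $|\delta_z\sT_\Lambda u|\ge\Lambda/2$ for at least half of the points $z\in B_{\ell'}$. Apply (c) and Chebyshev's inequality.

(e) We may assume $\Lambda\ge16M$. Use (d) with $\ell=1$ and $\mu=(M\Lambda)^{1/2}$. Since $\mean_1|u|\lesssim\|u\|_{L^1}$, part (a) gives $\meas\{\mean_1|u|>\mu\}\lesssim(M/\Lambda)^{s/2}$ for every $s$.

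(f) Write $u=\sT_1u+\sum_\Lambda(\sT_{2\Lambda}u-\sT_\Lambda u)$, with the sum over $\Lambda=1,2,4,\dots$ The first term is handled by (c) and H\"older's inequality. By (a) and (b), the term with index $\Lambda$ contributes at most
\[
C|z|\Lambda^{\frac{1-m}2}\,\E\int_0^\tau\!\!\int|\bp|\one_{\Lambda\le|u|\le2\Lambda}\lesssim|z|\Lambda^{\frac{1-m}2}(\Lambda M)^{1/2}(\tau M/\Lambda)^{1/2}.
\]
These bounds sum to $O(M|z|\tau^{1/2})$.

(g) Let $\Lambda_*=M|z|^{-2d}$. By (e), $\iw|u|^m\one_{|u|\ge\Lambda_*}\lesssim|z|^2M^m$. On $\{\lambda<|u|<\Lambda_*\}$ we have $|\nabla w|^2\approx|\bp|^2/|u|$. Summing (b) over dyadic levels bounds the integral of this quantity by a constant times
\[
\log(1/\lambda)\,(M+N(\lambda))+M\log\Lambda_* .
\]
Finally, $M\log M\lesssim M^m$.
\end{proof}

In the next three lemmata we assume (B). Let $J\in C_c^\infty(B_1)$ be an even probability density on $\R^d$ that is positive on $\overline{B_{1/2}}$. Let $\psi\in C_c^\infty((-1,1))$ be an even probability density on $\R$. For $L,\eps>0$ we write
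\[
[f](x,v)=\int J_L(x-y)\,\psi_\eps(v-u(y))\,f(y)\,dy,\qquad\Sigma^2=[1]\,[|\bp|^2]-|[\bp]|^2\ge0 .
\]
Thus $\Sigma^2$ is an unnormalized variance of $\bp$ among nearby points at which $u$ is close to $v$.

\begin{lem}\label{doubling}
Let $m_*=\min(m,\frac32)$ and $\eps=L^{4/(m_*+1)}$. There is $c_1>0$ such that, for all small $L$,
\[
\E\int_\eps^T\!\!\int_{\Td}\int_{|v|\le1}\Sigma^2\,dv\,dx\,dt\lesssim L^{c_1}M^m .
\]
\end{lem}

\begin{proof}
\textbf{Step 1: a convex two-point entropy.} Let $\vartheta=|\cdot|*\psi*\psi$. Let $e_1$ be smooth, even and convex, with $e_1=1$ on $[-4,4]$, $e_1''$ compactly supported and $e_1(s)\approx1+|s|$. Define
\[
e=\eps\,e_1(v+v'),\qquad r=\frac{v-v'}e,\qquad\Theta(v,v')=e\,\vartheta(r).
\]
Writing $\dot e,\ddot e$ for the derivatives of $e$ with respect to $v+v'$, the Hessian form of $\Theta$ is
\begin{equation}\label{hess}
\nabla^2\Theta[\alpha,\alpha']=\frac{\vartheta''(r)}e\,\big|\alpha-\alpha'-r\dot e(\alpha+\alpha')\big|^2+\ddot e\,\big(\vartheta(r)-r\vartheta'(r)\big)\,|\alpha+\alpha'|^2\ge0 .
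\end{equation}
It is supported in the strip $|r|\le2$. On this strip, $e\approx\eps(1+|v|)\approx\eps(1+|v'|)$ and $|\nabla^2\Theta|\lesssim1/e$. Moreover, $|\nabla\Theta|\lesssim1$ and $0\le\Theta\le|v-v'|+Ce$.

Let $\tilde J=J_L*J_L$, evaluated at $x-y$. Primes will indicate evaluation at $y$ instead of $x$. For $|v|,|v'|\le2$, the form \eqref{hess} equals $2(\psi_\eps*\psi_\eps)(v-v')|\alpha-\alpha'|^2$. Writing the variance as a double integral, we get
\begin{equation}\label{var}
\int_{\Td}\int_{|v|\le1}\Sigma^2\,dv\,dx\le\frac14\int_{x,y}\tilde J\;\nabla^2\Theta(u,u')[\bp,\bp'] .
\end{equation}

\textbf{Step 2: It\^o's formula.} Let
\[
Z(v,v')=\int_0^v\!\!\int_0^{v'}\partial_1\partial_2\Theta(s,s')\,\big(\sqrt{a(s)}-\sqrt{a(s')}\big)^2\,ds'\,ds .
\]
We claim that, for a.e.\ $t_1$,
\begin{multline}\label{dbl}
\E\int_{t_1}^T\!\!\int_{x,y}\tilde J\,\nabla^2\Theta[\bp,\bp']\le\E\int_{x,y}\tilde J\,\Theta(u(t_1),u'(t_1))\\
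+\E\int_{t,x,y}\Big(\frac12\tilde J\,\nabla^2\Theta[g,g']+|\Delta\tilde J|\,|Z(u,u')|\Big).
\end{multline}
We first work with $\Theta^R=\Theta(\sS_R\,\cdot,\sS_R\,\cdot)$. The function $\tilde J(x-y)\Theta^R(v,v')$ is a smooth limit of sums of products to which \eqref{ren} applies. The product rule therefore gives the It\^o differential of $\int_{x,y}\tilde J\,\Theta^R(u,u')$.

Since $\int\Delta\tilde J=0$, functions of one variable can be subtracted from the Laplacian terms. These terms thus add up to
\[
\int_{x,y}\Delta\tilde J\int_0^u\!\!\int_0^{u'}\big(a(s)+a(s')\big)\,\partial_1\partial_2\Theta^R\,ds'\,ds .
\]
We write $a(s)+a(s')=(\sqrt{a(s)}-\sqrt{a(s')})^2+2\sqrt{a(s)a(s')}$. The first part gives $\int\Delta\tilde J\,Z^R$, where $Z^R$ is defined like $Z$. In the second part we use $\Delta\tilde J=-\nabla_x\cdot\nabla_y\tilde J$ and integrate by parts, which gives $-2\int\tilde J\,\partial_1\partial_2\Theta^R\,\bp\cdot\bp'$.

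The kinetic measure is tested against $-\partial_1^2\Theta^R$ and $-\partial_2^2\Theta^R$. Up to the terms containing $\sS_R''$, which contribute $O(A_R(T))$, these test functions are nonpositive. So we may replace $n$ by $|\bp|^2\delta_{u=v}$. At an atom of $n$ in time, the integral over the other spatial variable is a one-sided limit in $t$, and this preserves the sign. The terms in $\bp$ and $\bp'$ now form the nonnegative Hessian form of $\Theta$ at $(\sS_Ru,\sS_Ru')$, evaluated on $(\sS_R'(u)\bp,\sS_R'(u')\bp')$, with a minus sign.

Apart from $O(A_R(T))$, the truncation changes the last two integrands in \eqref{dbl} only on $\{\max(|u|,|u'|)>R\}$. There the truncated integrands are at most $C_{L,\eps}R^m$. By \eqref{AR}, Lemma \ref{apriori}(e) and Fatou's lemma, \eqref{dbl} follows as $R\to\infty$.

\textbf{Step 3: the errors.} On the support of $\tilde J\,\nabla^2\Theta$, assumption (B) gives $|g-g'|\lesssim(L+\eps)(1+|u|)$. Hence, by \eqref{hess},
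\[
\nabla^2\Theta[g,g']\lesssim(L^2/\eps+\eps)(1+|u|).
\]
Splitting the $s$-integral at $|s|=C\eps$, we find
\[
|Z(v,v')|\lesssim\eps^m+\eps^2\int_\eps^{1+|v|}(1+s)^2s^{m-3}\,ds\lesssim\eps^{m_*}(1+|v|)^m .
\]
We average \eqref{dbl} over $t_1\in(0,\eps)$ and use Lemma \ref{apriori}(a), (e) and (f). The right-hand side is then at most a constant times
\[
\Big((L^2/\eps)^{\frac1{m+1}}+\eps+L^{-2}\eps^{m_*}\Big)M^m .
\]
Since $L^2/\eps=L^{-2}\eps^{m_*}=L^{2(m_*-1)/(m_*+1)}$, the lemma follows from \eqref{var}.
\end{proof}

For the next two lemmata we fix numbers $0<\gamma\le D$ and $0<\lambda\le\gamma^2$. We take $\lambda$ below a threshold that depends only on $m,d,T,D$, and all constants are uniform in $\gamma$ and $\lambda$. Let
\[
\cN=\cN_\lambda,\qquad U_i=\{x:G_0(x)\ge2^{-i}\gamma\}\quad(0\le i\le4),\qquad\ell(\Lambda)=\Lambda^{\frac{m+1}2}/\gamma .
\]
The length $\ell(\Lambda)$ is the scale at which diffusion and noise balance when $|u|\approx\Lambda$. Since $G_0$ is Lipschitz, $U_{i+1}$ contains a $c\gamma$-neighbourhood of $U_i$. For $\Lambda\ge\lambda$, the definition of $N$ and Lemma \ref{apriori}(c) give
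\begin{align}
\meas\{x\in U_4,\ |u|\le\Lambda\}&\lesssim\gamma^{-2}\Lambda\cN,\label{vol}\\
\meas\{|\delta_z\sT_\Lambda u|\ge\Lambda/2\}&\lesssim|z|^2\Lambda^{-m}\cN=\big(|z|/\ell(\Lambda)\big)^2\,\gamma^{-2}\Lambda\cN .\label{jump}
\end{align}
By the Cauchy--Schwarz inequality, the integral of $|\bp|$ over the set in \eqref{vol} is $O(\gamma^{-1}\Lambda\cN)$. The next lemma improves this by a power of $\lambda$.

\begin{lem}\label{perimeter}
There is $c_0>0$ such that $\Lambda_0=\lambda^{1-c_0}$ satisfies
\[
\iw\one_{U_2}\one_{|u|\le\Lambda_0}|\bp|\lesssim\gamma^{-1}\lambda^{1+c_0}\cN .
\]
\end{lem}

\begin{proof}
Let $0<c_0\le\delta\le\frac{m-1}{8(m+1)}$, to be chosen. Put $\Lambda=\Lambda_0$, $R=\lambda^{-\delta}$ and $L=\ell(\Lambda R)$, and take $\eps$ as in Lemma \ref{doubling}. Since $\gamma\ge\lambda^{1/2}$, we have $L\le\lambda^{(3m+1)/8}$. Thus $L\le\lambda^{1/2}$, the ratio $L/\gamma$ is small, and $\eps\le\lambda^{1+c_2}$ with $c_2=\frac{m-1}{2m+2}$.

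By Lemma \ref{apriori}(b), the times $t\le\eps$ contribute at most $C(\eps\Lambda\cN)^{1/2}\lesssim\Lambda\lambda^{c_2/2}\cN$. For the remaining times it suffices to integrate $[|\bp|]$ over $x\in U_3$ and $|v|\le2\Lambda$. Let
\[
S=\big\{x\in U_3,\ J_L*\one_{|u|\le\Lambda R^2}\ge\tfrac12\big\}.
\]
By \eqref{vol}, $\meas S\lesssim\gamma^{-2}\Lambda R^2\cN$.

\textbf{Outside $S$.} Here
\[
\int_{|v|\le2\Lambda}[1]\,dv\le2\,\big(J_L*\one_{|u|\le3\Lambda}\big)\big(J_L*\one_{|u|>\Lambda R^2}\big).
\]
By \eqref{jump} at the level $\Lambda R^2$, the right-hand side has integral $O(\gamma^{-2}\Lambda R^{1-m}\cN)$. By Lemma \ref{apriori}(b), $[|\bp|^2]$ has integral $O(\Lambda\cN)$ over $|v|\le2\Lambda$. Since $[|\bp|]^2\le[1][|\bp|^2]$, the contribution of this region is $O(\gamma^{-1}\Lambda R^{(1-m)/2}\cN)$.

\textbf{On $S$.} We use $[|\bp|]\le\Sigma+|[\bp]|$. By Lemma \ref{doubling} and the Cauchy--Schwarz inequality, $\Sigma$ contributes at most
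\[
C\big(\Lambda\cdot\meas S\cdot\lambda^{c_1/2}\cN\big)^{1/2}\lesssim\gamma^{-1}\Lambda R\,\lambda^{c_1/4}\cN .
\]
By the chain rule, $[\bp]=\nabla J_L*\Psi_v(u)$, where $\Psi_v(r)=\int_{-\infty}^r\psi_\eps(v-s)\sqrt{a(s)}\,ds$. The function $\Psi_v$ is $O(\Lambda^{(m-1)/2})$, and it is constant on each of the half-lines $\pm r\ge3\Lambda$. As $\int\nabla J_L=0$,
\[
|[\bp]|\le\iint|\nabla J_L(x-y)|\,J_L(x-y')\,\big|\Psi_v(u(y))-\Psi_v(u(y'))\big|\,dy\,dy' .
\]
The integrand vanishes unless one of $|u(y)|,|u(y')|$ is at most $\Lambda R$, or both exceed $\Lambda R$ and the signs differ. By \eqref{vol} and \eqref{jump}, these events have measure $O(\gamma^{-2}\Lambda R\cN)$. So $|[\bp]|$ contributes at most
\[
C\Lambda^{\frac{m+1}2}L^{-1}\gamma^{-2}\Lambda R\,\cN=C\gamma^{-1}\Lambda R^{(1-m)/2}\cN .
\]

Altogether we have the bound $C\gamma^{-1}\Lambda\cN\big(\lambda^{c_2/2}+R^{(1-m)/2}+R\lambda^{c_1/4}\big)$. We choose $\delta\le c_1/8$, and then $c_0$ so small that the bracket is $O(\lambda^{2c_0})$.
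\end{proof}

Fix an even $f\in C_c^\infty((-2,2))$ with $f\ge\one_{[-1,1]}$, and define
\[
I_\lambda(x)=G_0(x)^2\int_0^Tf_\lambda(u(t,x))\,dt .
\]

\begin{lem}\label{increment}
Let $U=\{\gamma\le G_0<2\gamma\}$. There is $c>0$ such that $\E\int_U|I_\lambda-I_{2\lambda}|\,dx\lesssim\lambda^c\cN$.
\end{lem}

\begin{proof}
With a new small exponent $\delta>0$, put
\[
R=\lambda^{-\delta},\qquad\mu=\lambda R,\qquad\Lambda=\lambda R^2,\qquad\ell=\ell(\lambda R^3).
\]
For small $\delta$ we have $(\ell+\mu)/\gamma\le R^{-2}$ and $2\Lambda\le\Lambda_0$.

\textbf{Step 1: flatness.} We show that, for small $\delta$,
\begin{equation}\label{flat}
\mathcal X:=\sup_{|z|\le4\ell}\iw\one_{U_1}\one_{|u|\le\Lambda}\,|\delta_zu|\lesssim\gamma^{-2}\lambda^2R^{-1}\cN .
\end{equation}
Let $s=\lambda R^{-3}$. On $\{|u|\le\Lambda\}$,
\[
|\delta_zu|\le s+Cs^{\frac{1-m}2}\big|\delta_z(\sT_{\Lambda_0}u)^{[\frac{m+1}2]}\big|+|u(\cdot+z)|\,\one_{|u(\cdot+z)|\ge\Lambda_0}.
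\]
We estimate the first term by \eqref{vol}, the second by Lemma \ref{perimeter}, and the third by \eqref{jump} at the levels $2^i\Lambda_0$. This gives
\begin{align*}
\mathcal X&\lesssim\big(s\gamma^{-2}\Lambda+s^{\frac{1-m}2}\ell\,\gamma^{-1}\lambda^{1+c_0}+\ell^2\Lambda_0^{1-m}\big)\cN\\
&=\gamma^{-2}\lambda^2\big(R^{-1}+R^{3m}\lambda^{c_0}+R^{3m+3}\lambda^{c_0(m-1)}\big)\cN ,
\end{align*}
and \eqref{flat} follows.

\textbf{Step 2: a localized Tanaka functional.} The function $f_\lambda-f_{2\lambda}$ is even and has mean zero. So it equals $\zeta''$ for some $\zeta$ supported in $[-4\lambda,4\lambda]$, with $|\zeta^{(i)}|\lesssim\lambda^{1-i}$. Let $\phi$ be a smooth function with $0\le\phi\le1$, equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. Set
\[
\bar u=J_\ell*u,\qquad\bar g=J_\ell*g(\cdot,u),\qquad\bar V=J_{4\ell}*\eta_\mu(u),\qquad Y=\zeta(\bar u)\,\phi(\bar V/\mu).
\]
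For $x\in U$, all derivatives of $Y$ with respect to $(\bar u,\bar V)$ vanish outside
\[
E=\{x\in U,\ |\bar u|\le4\lambda,\ \bar V\le4\mu\}.
\]
On $E$ we have $\mean_{2\ell}|u|\lesssim\mu$. Hence, on $E$,
\begin{equation}\label{half}
|u(x+z)|\le\Lambda/2\quad\text{for at least half of the points }z\in B_\ell .
\end{equation}
It follows that $\meas(E\cap\{|u|>\Lambda\})\lesssim\mathcal X/\Lambda$.

Let $\mathcal O(x)$ be the mean of $|\delta_zu(x)|$ over $z\in B_{4\ell}$. Then $|\bar u-u|\lesssim\mathcal O$. Where $|u|\le4\lambda$ we also have $\bar V\le2\mu+C\mathcal O$, and so $1-\phi(\bar V/\mu)\lesssim\mathcal O/\mu$. By \eqref{vol} and \eqref{flat}, we conclude that
\begin{gather}
\meas E\lesssim\meas\{x\in U,\ |u|\le5\lambda\}+\mathcal X/\lambda\lesssim\gamma^{-2}\lambda\cN,\label{measE}\\
\iw\one_U\,\big|\zeta''(\bar u)\phi(\bar V/\mu)-\zeta''(u)\big|\lesssim\lambda^{-2}\mathcal X\lesssim\gamma^{-2}R^{-1}\cN .\label{replace}
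\end{gather}

\textbf{Step 3: It\^o's formula.} We apply It\^o's formula to $Y$ at each $x\in U$. On $E$, assumption (B) gives $|\bar g-g(x,0)|\lesssim\ell+\mu\le\gamma R^{-2}$, and the noise coefficient of $\bar V$ is $O(\gamma)$. One of the second-order terms is
\[
\frac12\int_0^T\zeta''(\bar u)\,\phi(\bar V/\mu)\,|\bar g|^2\,dt .
\]
By \eqref{measE} and \eqref{replace}, it equals $\frac12(I_\lambda-I_{2\lambda})$ up to an error $O(\cN/R)$ in $L^1(\Omega\times U)$. We bound all other terms in the same norm.
\begin{itemize}
\item The boundary terms are $O(\lambda)$.
\item The stochastic integral has integrand $O(\gamma\one_E)$. By \eqref{measE}, it is $O((\lambda\cN)^{1/2})$.
\item The other second-order terms have integrand $O(\gamma^2\mu^{-1}\one_E)$, and so are $O(\cN/R)$.
\item Only $\bar V$ has a measure term, and $|\partial_{\bar V}Y|\lesssim1/R$. By Lemma \ref{apriori}(b), this term is $O(\cN/R)$.
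\end{itemize}
There remain the Laplacian terms, which are bounded by a constant times
\begin{equation}\label{lap}
\ell^{-2}\iw\one_E\,\big(\mean_\ell|u|^m+R^{-1}\mean_{4\ell}|u|^m\big).
\end{equation}
By \eqref{vol}, the values $|u|\le\Lambda$ contribute $O(\ell^{-2}\gamma^{-2}\Lambda^{m+1}\cN)=O(R^{-m-1}\cN)$.

Consider the values $|u|>\Lambda$ in the first mean. If $(\omega,t,x)\in E$ and $|z|\le\ell$, then $\mean_\ell|u|(x+z)\lesssim\mu$. Lemma \ref{apriori}(d), applied at the levels $2^i\Lambda$, bounds this contribution by $CR^{-2/d}\cN$.

Finally consider the values $|u|>\Lambda$ in the second mean, and put $\tilde w=w-\sT_{\lambda^{m/2}}w$. If $|u(x+z)|>\Lambda$ and $|u(x+z')|\le\Lambda/2$, then
\[
|u(x+z)|^m\lesssim|\tilde w(x+z)-\tilde w(x+z')|^2 .
\]
We have $\ell\gtrsim\lambda^{(m+1)/2}$. So \eqref{half} and Lemma \ref{apriori}(g) bound this contribution by $CR^{-1}\log(1/\lambda)\cN$.

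Every error is thus $O(\lambda^c\cN)$ for some $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{occ}]
In this proof $\lambda,\lambda',\lambda_0$ and $\gamma$ are powers of two, and $\lambda_0$ is small. If $\gamma\le G_0(x)<2\gamma$ and $\lambda'\ge\min(\lambda_0,\gamma^2)$, then trivially $I_{\lambda'}(x)\lesssim1/\lambda_0$. Below that threshold we telescope and use Lemma \ref{increment}. For each $\lambda'$ there are $O(\log(1/\lambda'))$ values of $\gamma$ with $\lambda'\le\gamma^2\le D^2$. Hence, for $\lambda\le\lambda_0$,
\[
N(\lambda)\lesssim\E\int_{\Td}\sup_{\lambda'\ge\lambda}I_{\lambda'}\,dx\lesssim\frac1{\lambda_0}+\sum_{\lambda'\le\lambda_0}(\lambda')^c\log(1/\lambda')\,\big(M^m+N(\lambda)\big).
\]
Recall that $N(\lambda)<\infty$. We fix $\lambda_0$, independently of $M$ and $\lambda$, so small that $N(\lambda)$ can be absorbed on the left. The middle expression is then $O(M^m)$, uniformly in $\lambda$. Letting $\lambda\to0$ gives $\E\cL\lesssim M^m$.
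\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under (A) we have $\cL=0$, and under (B) Theorem \ref{occ} applies. In both cases $\E\cL+\sup_\lambda\cN_\lambda\lesssim M^m$. Hence \eqref{H} holds with $\cM=CM^m$, by Lemma \ref{apriori}(a), (b), (e), (f) and (g), the last with $\lambda=|z|^2$. The low-frequency block $P_0u$ is controlled by Lemma \ref{apriori}(e).

If $m<2$, the theorem now follows from Lemma \ref{packet}. If $m=2$, then $u=w$ and it follows from Lemma \ref{entropy}. If $m>2$, then $p\le m$, so $|\delta_zu|^m\lesssim|\delta_zu^{[m/p]}|^p$. By Lemma \ref{root},
\[
\int_{t,x}|\delta_zu|^m\lesssim\sum_{i\ge0}\min(1,2^i|z|)^{2+c_p}\,2^{-2i}d_i\lesssim|z|^2\sup_id_i ,
\]
and Lemma \ref{entropy} gives \eqref{mainest}.
\end{proof}

\appendix

\section{A superposition inequality}\label{appA}

\begin{lem}\label{root}
Let $p>2$ and $c_p=\frac12-\frac1p$. For every real-valued $w\in L^2(\Td)$ and every $z\in\R^d$,
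\[
\int_{\Td}|\delta_zw^{[2/p]}|^p\,dx\lesssim_p\sum_{\xi\in\mathbb Z^d}\min(1,|z||\xi|)^{2+c_p}\,|\hat w(\xi)|^2 .
\]
\end{lem}

\begin{proof}
Let $\alpha=2/p$, and denote the left-hand side by $Q(z)$. Since $|r^{[\alpha]}-s^{[\alpha]}|^p\lesssim|r-s|^2$, the function $Q$ is bounded.

Fix an integer $R\ge2$ and a point $x$. Put $w_i=w(x+iz)$ for $0\le i\le R$, and let $l_i$ be the affine sequence with $l_0=w_0$ and $l_R=w_R$. Then
\[
\max_i|w_i-l_i|^2\le C_R\sum_{i=0}^{R-2}|\delta_z^2w(x+iz)|^2 .
\]
For every $i$ we have $|l_i|+|l_{i+1}|\gtrsim(|l_0|+|l_R|)/R$. So \eqref{power} gives
\[
|l_{i+1}^{[\alpha]}-l_i^{[\alpha]}|\lesssim R^{-\alpha}\,|l_R^{[\alpha]}-l_0^{[\alpha]}| .
\]
The sequence $l_i^{[\alpha]}$ is monotone, and therefore
\[
\sum_{i=0}^{R-1}|l_{i+1}^{[\alpha]}-l_i^{[\alpha]}|^p\lesssim R^{-\alpha(p-1)}\,|w_R^{[\alpha]}-w_0^{[\alpha]}|^p .
\]
We replace $l_i$ by $w_i$, integrate in $x$ and divide by $R$. Since $1+\alpha(p-1)=2+2c_p$, this gives
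\[
Q(z)\le CR^{-2-2c_p}\,Q(Rz)+C_R\|\delta_z^2w\|_{L^2}^2 ,
\]
with $C$ independent of $R$. Choose $R$ with $C\le R^{c_p}$ and iterate. As $Q$ is bounded,
\[
Q(z)\lesssim\sum_{i\ge0}R^{-(2+c_p)i}\,\|\delta^2_{R^iz}w\|_{L^2}^2\lesssim\sum_\xi|\hat w(\xi)|^2\sum_{i\ge0}R^{-(2+c_p)i}\min(1,R^i|z||\xi|)^4 .
\]
The inner sum is $O(\min(1,|z||\xi|)^{2+c_p})$.
\end{proof}

\section{Optimality}\label{appB}

Both examples below use classical explicit solutions; see \cite{Vaz}.

\begin{lem}
\begin{enumerate}
\item[(i)] Let $g=(cv,0,0,\dots)$ with $c\in\R$. There is a kinetic solution with continuous initial datum which, almost surely, belongs neither to $L^m_tW^{2/m,m}$ nor to $\tilde L^m_tB^{2/m}_{m,q}$ for any $q<\infty$.
\item[(ii)] For $g=0$, the norm of $u$ in $L^m(0,T;B^{2/m}_{m,\infty})$ is not bounded in terms of $\|u_0\|_{L^1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The nonzero orbits of the oscillator $y''=-y^{[1/m]}$ are periodic. By scaling, one of them has period one. Its zeros are simple, by conservation of energy, and we may assume $y(0)=0$. Let $A(t)>0$ solve
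\[
dA=-A^m\,dt+cA\,d\beta_1,\qquad A(0)=1 .
\]
Then $u=A(t)\,y(x_1)^{[1/m]}$ solves \eqref{spme} pointwise. It\^o's formula and the chain rule show that it is a kinetic solution with $n=|\bp|^2\delta_{u=v}$.

As $h\to0$, we have $h^{-1/m}y(hs)^{[1/m]}\to(y'(0)s)^{[1/m]}$ locally uniformly in $s$. The second difference of the limit is not identically zero. Hence
\[
\liminf_{h\to0}\,h^{-2}\,\|\delta_h^2y^{[1/m]}\|^m_{L^m}>0 .
\]
So $y^{[1/m]}\notin B^{2/m}_{m,q}$ for $q<\infty$. This includes $W^{2/m,m}=B^{2/m}_{m,m}$.

(ii) Let $\mathcal B(t,x)=t^{-d\alpha}F(t^{-\alpha}x)$, with $\alpha=(d(m-1)+2)^{-1}$, be a Barenblatt solution. Choose its mass so small that it is supported in $B_{1/8}$ for $t\le T+1$. For $0<\eps<1$ let $u(t)=\mathcal B(t+\eps)$, so that $\|u_0\|_{L^1}$ does not depend on $\eps$. Fix a small $z_0\ne0$ and let $z=(t+\eps)^\alpha z_0$. By scaling,
\[
|z|^{-2}\,\|\delta_z^2u(t)\|_{L^m}^m=\frac{c'}{t+\eps}
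\]
for some $c'>0$. The time integral of this expression diverges as $\eps\to0$.
\end{proof}

\end{document}
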